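\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\GF}[1]{\mathbb{F}_{#1}}
\newcommand{\defeq}{\triangleq}
\newcommand{\matr}[1]{\mathbf{#1}}
\newcommand{\code}{\mathcal{C}}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title{On the Uniqueness of Long MDS Codes in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Maximum distance separable (MDS) codes underlie all universally decodable
  matrices, and Reed--Solomon codes are the standard way to obtain them. Our
  main result is that, over fields of even order $q$, there is no other way
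  throughout a range of lengths and dimensions that is linear in $q$. Namely,
  a linear $[n,k]$ MDS code with $4 \le k \le q/2 - 2\sqrt{q}$ and
  $n \ge q + 17 - \min\{k,\,q-2k\}/1250$ is a generalized Reed--Solomon code.
  Hence, at every fixed rate in $(0,1)$ other than $1/2$, all other MDS codes
  fall short of the maximum length by a constant fraction of $q$. Earlier
  classifications for even $q$ required both $q-n$ and $\min\{k,n-k\}$ to be
  $O(\sqrt{q})$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $q$ be a prime power, let $n \ge k \ge 2$ be integers, and write
$[n] \defeq \{0,\ldots,n-1\}$. Suppose that a message $v \in \GF{q}^k$ is sent
over $n$ parallel channels, the $i$-th of which either delivers the value
$f_i(v)$ of a linear form or erases it. Any $k$ delivered symbols determine
$v$ precisely when any $k$ of the forms are linearly independent, that is,
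when they define a maximum distance separable (MDS) code. In the fading model
of Tavildar and Viswanath~\cite{TV}, each of $L$ channels delivers instead an
initial segment of a vector $\matr{A}_\ell v$, where $\matr{A}_\ell$ is an
$N \times N$ matrix. These matrices are $(L,N,q)$-universally decodable
matrices (UDMs) if any segments of total length $N$ determine $v$.

Two questions arise for both notions. How many channels can be served? Must a
scheme serving that many, or nearly that many, come from evaluating
polynomials? Ganesan and Vontobel~\cite{GV} showed that UDMs with $N \ge 2$
exist exactly when $L \le q+1$, and asked for constructions essentially
different from theirs. In~\cite{VG} they related this to the uniqueness of
Reed--Solomon codes among MDS codes. For MDS codes both questions go back to
Segre~\cite{Segre}.

The expected answer to the first is the MDS conjecture: $n \le q+1$, apart
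from known exceptions. Ball~\cite{Ball} proved it for prime $q$. Chen and
Huang~\cite{CH} recently proved it for even $q$, and they report an
independent proof by Kumar. For odd $q$, Fan~\cite{Fan} proved it in a linear
range of dimensions.

Much less is known about the second question. By duality we may assume that
$k \le n/2$. For prime $q$, an MDS code is a generalized Reed--Solomon (GRS)
code if $n = q+1$~\cite{Ball}, or if $n$ exceeds roughly
$\frac{44}{45}q + k$ (see~\cite{Voloch,BL}). For even $q$, Storme and
Thas~\cite{ST}, improving on~\cite{BTB}, reach this conclusion when $k \ge 5$
and $n$ exceeds roughly $q + k - \frac12\sqrt{q}$. Their condition confines
both $k$ and $q-n$ to $O(\sqrt{q})$, and the classification is not addressed
in~\cite{CH}, even for $n = q+1$. In this paper we let both quantities grow
linearly with $q$, and we let $k$ come within $2\sqrt{q}$ of $q/2$.

Here is an outline. Sec.~\ref{sec:mds} fixes the terminology and proves a
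dimension bound for products of an MDS code with certain Reed--Solomon codes.
Sec.~\ref{sec:main} deduces the classification, and Sec.~\ref{sec:concl}
states what is left open. Sec.~\ref{sec:proof} proves
Prop.~\ref{prop:curve}, which turns the dimension bound into an algebraic
curve, and Sec.~\ref{sec:products} supplies two lemmas used in that proof.

\section{Maximum Distance Separable Codes}
\label{sec:mds}

From now on $q \ge 4$ is a power of two, $e \defeq q/2$, and $K$ is an
algebraic closure of $\GF{q}$. Every element of $K$ has a unique square root.
For a finite set $\Omega$, vectors in $K^\Omega$ are multiplied entrywise. For
subspaces $V, W \subseteq K^\Omega$, the span of all products $vw$ with
$v \in V$, $w \in W$ is denoted by $VW$.

\begin{Definition}
  Let $f_0,\ldots,f_{n-1}$ be linear forms on $E \defeq \GF{q}^k$, any $k$ of
  which are linearly independent. Then
  $\code \defeq \{ (f_i(v))_{i \in [n]} \mid v \in E \}$ is an
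  \emph{$[n,k]$ MDS code}. It is a \emph{GRS code} if $E$ can be identified
  with the space of binary forms of degree $k-1$ so that each $f_i$ is a
  non-zero multiple of the evaluation at a point of $\GF{q}^2$.
\end{Definition}

Viewed as projective points, the $f_i$ form an \emph{arc}, and $\code$ is GRS
if and only if this arc lies on a normal rational curve (a conic for $k=3$, a
twisted cubic for $k=4$). Both the MDS and the GRS property pass to the dual
code~\cite{BL}. For $I \subseteq [n]$ with $|I| < k$, let $E_I$ be the common
kernel of the $f_i$, $i \in I$. It has dimension $k - |I|$. The restrictions
to $E_I$ of the other forms again form an arc, the \emph{projection from $I$}.

\begin{Example}
  The points $(1,x,x^2)$, $x \in \GF{q}$, and $(0,0,1)$ form a conic and give
  a $[q+1,3]$ GRS code. All tangents of this conic pass through $(0,1,0)$,
  which is called its \emph{nucleus}. Adding the nucleus gives a $[q+2,3]$ MDS
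  code that is not GRS.
\end{Example}

\begin{Example}
  \label{ex:elliptic}
  The following construction is well known. Take an elliptic curve whose group
  of rational points has a subgroup $H$ of index two. Let $G$ be a rational
  divisor of degree $k$, supported outside $H$, whose sum is not in $H$. No
  non-zero function in the Riemann--Roch space of $G$ has $k$ zeros in $H$, so
  evaluation on $H$ gives an MDS code of length $n = q/2 + O(\sqrt{q})$. For
  $3 \le k < n/2$ it is not GRS, since its product with itself has dimension
  $2k$ rather than $2k-1$.
\end{Example}

Put $t \defeq q + k - 1 - n$. If $|S| = k-2$, then $t$ is the number of
rational points of the projective line of $E_S$ at which no $f_i$,
$i \notin S$, vanishes. We need the envelope theorem of Blokhuis, Bruen, and
Thas~\cite{BBT} in the following form; see~\cite[Th.~13.1]{BL}
and~\cite[Sec.~2]{CH}.

\begin{Lemma}
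  \label{lem:envelope}
  Let $k \ge 3$ and $1 \le t \le e$. There is a form $\Phi$ of degree $t$ on
  $E$ such that, for every $(k-2)$-subset $S \subseteq [n]$ and any
  coordinates $X_1, X_2$ on $E_S$ over $\GF{q}$,
  \begin{equation}
    \label{eq:line}
    \Big( \Phi \prod_{i \notin S} f_i \Big) \Big|_{E_S}
      = c \, (X_1^q X_2 + X_1 X_2^q)
    \quad \text{for some } c \in \GF{q} \setminus \{0\}.
  \end{equation}
\end{Lemma}

Fix a $(k-3)$-subset $D \subseteq [n]$. For $s \notin D$ put
$S \defeq D \cup \{s\}$, and choose coordinates $X_1,X_2,X_3$ on $E_D$ over
$\GF{q}$ with $f_s|_{E_D} = X_3$. For $i \notin S$ write
$f_i|_{E_S} = a_i X_1 + b_i X_2$, and let $p_i \defeq (b_i,a_i) \in E_S$, so
that $f_i(p_i) = 0$. We define two kinds of subspaces of
$K^{[n] \setminus S}$:
\begin{align*}
  P^s_a &\defeq
    \big\{ (g(p_i))_{i \notin S} \bigm|
           g \in K[X_1,X_2] \text{ homogeneous of degree } a \big\}, \\
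  V^s &\defeq \operatorname{span}_K
    \big\{ (\sqrt{f_i(v)})_{i \notin S} \bigm| v \in E,\ f_s(v) = 0 \big\}.
\end{align*}

\begin{Theorem}
  \label{th:growth}
  Let $k \ge 4$ and $1 \le t \le e$. Then $V^s \subseteq P^s_e$ for every
  $s \notin D$. Moreover $t \ge 2$, and all but at most $t-2$ of the $q+2-t$
  indices $s \notin D$ satisfy
  \begin{equation}
    \label{eq:growth}
    \dim (V^s P^s_a) \le t + 1 + 3a
    \quad \text{whenever } 0 \le 2a \le e - t.
  \end{equation}
\end{Theorem}

Step~1 below and the inclusion $V^s \subseteq P^s_e$ are due to Chen and
Huang~\cite{CH}. So is the idea of passing to an ideal of ternary forms, which
they also credit to Kumar; Steps~2 and~3 are our version of it. They control
that ideal by the unimodality of Gorenstein Hilbert functions. We restrict it
to a line instead, which yields~\eqref{eq:growth} for $a > 0$ as well.

\begin{proof}
  For $I \subseteq [n]$ put $\Theta_I \defeq \Phi \prod_{i \notin I} f_i$, a
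  form of degree $q + k - 1 - |I|$. Let $\partial_v$ be the derivative in the
  direction $v \in E$, and let $\partial_1,\partial_2,\partial_3$ be the
  derivatives along the coordinate vectors of $E_D$. Since $\partial_v^2 = 0$
  in characteristic two, a product of directional derivatives is an
  alternating multilinear function of the directions.

  \emph{Step 1. If $|I| = k-1$ and $p$ spans $E_I$, then
  $(\partial_v \Theta_I)(p) = 0$ for all $v$.} For $i \in I$, choose
  coordinates $X,Y$ on $E_{I \setminus \{i\}}$ with $Y = f_i$.
  By~\eqref{eq:line}, $\Theta_I$ restricts to a multiple of $X^q + XY^{q-1}$,
  whose partial derivatives vanish at $Y=0$. This proves the claim for
  $v \in E_{I \setminus \{i\}}$, and these subspaces span $E$.

  \emph{Step 2.} For $v \in E$ let $A_v \defeq (\partial_v \Theta_D)|_{E_D}$.
  This form has odd degree $q+1$, so it can be written uniquely as
  \[
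    A_v = X_1 \alpha_{v,1}^2 + X_2 \alpha_{v,2}^2 + X_3 \alpha_{v,3}^2
          + X_1 X_2 X_3 \, \beta_v^2,
  \]
  where the $\alpha_{v,j}$ have degree $e$ and $\beta_v$ has degree $e-1$. We
  claim that $\beta_v = 0$.

  Note that $\beta_v^2 = \partial_1 \partial_2 \partial_3 \partial_v \Theta_D$
  on $E_D$. Take distinct $i,j \notin D$ and put $I \defeq D \cup \{i,j\}$.
  Choose a basis $p,w,w'$ of $E_D$ on which $(f_i,f_j)$ takes the values
  $(0,0)$, $(1,0)$, $(0,1)$, and choose $v' \in v + E_D$ with
  $f_i(v') = f_j(v') = 0$. Up to a scalar, $\beta_v(p)^2$ equals
  \[
    \big( \partial_p \partial_w \partial_{w'} \partial_{v'}
          (f_i f_j \Theta_I) \big)(p)
    = (\partial_p \partial_{v'} \Theta_I)(p)
    = (q-1) (\partial_{v'} \Theta_I)(p) = 0,
  \]
  by the product rule, Euler's identity, and Step~1. Thus $\beta_v$ vanishes
  at $q+1-t > e-1$ points of each of the $q+2-t$ lines $f_i = 0$ in the
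  projective plane of $E_D$. It is therefore divisible by all these $f_i$, and
  so it is zero.

  \emph{Step 3.} Let $F \defeq \sum_{j=1}^3 X_j^q \partial_j$. This derivation
  maps every linear form over $\GF{q}$ to its $q$-th power, so it does not
  depend on the coordinates. By Step~2,
  $F(A_v) = (\sum_j X_j^e \alpha_{v,j})^2$. If $X_3 = f_s$, then
  by~\eqref{eq:line} the restriction of $A_v$ to $X_3 = 0$ is
  $c f_s(v) (X_1^q X_2 + X_1 X_2^q)$, which is killed by
  $X_1^q \partial_1 + X_2^q \partial_2$. Hence $f_s$ divides $F(A_v)$ for
  every $s \notin D$. With $Q \defeq \prod_{i \notin D} f_i|_{E_D}$ we obtain
  \begin{equation}
    \label{eq:B}
    X_1^e \alpha_{v,1} + X_2^e \alpha_{v,2} + X_3^e \alpha_{v,3} = Q B_v,
  \end{equation}
  where $B_v$ is zero or a form of degree $t-2$. It is independent of the
  coordinates because $Q^2 B_v^2 = F(A_v)$.

  \emph{Step 4.} Fix $s$, with $X_3 = f_s$, and let $U_v$ and $\bar B_v$ be
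  the restrictions of $\alpha_{v,3}$ and $B_v$ to $X_3 = 0$. If $f_s(v) = 0$,
  then $A_v = X_3 \, \partial_v \Theta_S$, and so
  $U_v^2 = (\partial_v \Theta_S)|_{E_S}$. For $i \notin S$ we have
  \[
    (\partial_v \Theta_S)(p_i) = f_i(v) \, \Theta_{S \cup \{i\}}(p_i).
  \]
  When $v$ is one of the two coordinate vectors of $E_S$, the left side is
  $c a_i$ or $c b_i$ by~\eqref{eq:line}. Hence
  $\Theta_{S \cup \{i\}}(p_i) = c$, and
  \begin{equation}
    \label{eq:values}
    U_v(p_i) = \sqrt{c} \, \sqrt{f_i(v)}
    \qquad (i \notin S,\ f_s(v) = 0).
  \end{equation}
  This proves $V^s \subseteq P^s_e$.

  Let $R \defeq K[X_1,X_2]$ and $\mathfrak{m} \defeq (X_1^e,X_2^e) \subset R$.
  In any polynomial identity $\sum_j X_j^e g_j = 0$, the coefficient $g_3$
  lies in the ideal generated by $X_1^e$ and $X_2^e$. So $B_v = 0$ implies
  $U_v \in \mathfrak{m}$. If this held for all $v$, then~\eqref{eq:values}
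  would give $\dim V^s \le 2$, whereas $\dim V^s \ge 3$ because $k \ge 4$.
  Therefore some $B_v$ is non-zero. Consequently $t \ge 2$, and
  $\bar B_v \ne 0$ for all but at most $t-2$ indices $s$. Fix such an $s$.

  \emph{Step 5.} By~\eqref{eq:B},
  $\sum_j X_j^e (B_w \alpha_{v,j} - B_v \alpha_{w,j}) = 0$. Hence
  \begin{equation}
    \label{eq:cross}
    \bar B_w U_v \equiv \bar B_v U_w \pmod{\mathfrak{m}}
    \qquad (v,w \in E).
  \end{equation}
  Let $\mathfrak{b} \subseteq R$ be the ideal generated by all $\bar B_v$, and
  let $h(j) \defeq \dim (R/\mathfrak{b})_j$, where subscripts denote
  homogeneous components. If $\mathfrak{b}_j \ne 0$, then
  $X_1 \mathfrak{b}_j \ne X_2 \mathfrak{b}_j$ and so
  $\dim \mathfrak{b}_{j+1} > \dim \mathfrak{b}_j$. Thus $h(j)$ is
  non-increasing for $j \ge t-2$.

  Let $T \subseteq R_{t-2+a} \oplus R_{e+a}$ be spanned by the pairs
  $(g \bar B_v, g U_v)$ with $g \in R_a$ and $v \in E$.
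  By~\eqref{eq:values}, $\dim (V^s P^s_a) \le \dim T$. The first projection of
  $T$ is $\mathfrak{b}_{t-2+a}$, of dimension $t - 1 + a - h(t-2+a)$.

  If $(0,U) \in T$, then $\mathfrak{b} U \subseteq \mathfrak{m}$
  by~\eqref{eq:cross}. The coefficient of $X_1^{e-1} X_2^{e-1}$ in a product
  gives a perfect pairing between $(R/\mathfrak{m})_{e+a}$ and $R_{e-2-a}$,
  and $U$ is orthogonal to $\mathfrak{b}_{e-2-a}$. Since
  $\dim \mathfrak{m}_{e+a} \le 2(a+1)$, the kernel of the first projection has
  dimension at most $h(e-2-a) + 2(a+1)$. Finally, $2a \le e-t$ implies
  $h(e-2-a) \le h(t-2+a)$, and so $\dim T \le t + 1 + 3a$.
\end{proof}

\begin{Remark}
  \label{rem:mds}
  The case $a=0$ recovers the bound $n \le q+1$ of~\cite{CH} for
  $4 \le k \le e+1$. Indeed, a code of length $q+2$ would have $t = k-3$, and
  so $k - 1 = \dim V^s \le t + 1 = k-2$.
\end{Remark}

\section{A Classification of Long MDS Codes}
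\label{sec:main}

This section proves our main result, Th.~\ref{th:main}. We first quote two
known facts. Part~(a) is the projection theorem, see~\cite{BL}, and part~(b) is
a special case of a theorem of Seroussi and Roth~\cite{SR}.

\begin{Lemma}
  \label{lem:known}
  Consider the arc of an $[n,k]$ MDS code over $\GF{q}$.
  \begin{itemize}
    \item[(a)] Let $4 \le k < q$ and let $S$ be a $(k-2)$-subset of $[n]$. If
      the projection from every $(k-3)$-subset of $S$ lies on a conic, then
      the arc lies on a normal rational curve.
    \item[(b)] Let $k \in \{3,4\}$. If a normal rational curve contains at
      least $q/2 + k$ points of the arc, then it contains all of them, except
      that for $k=3$ one point may be its nucleus.
  \end{itemize}
\end{Lemma}

For $z \in K^\Omega$, let $P_a(z)$ be the span of $1,z,\ldots,z^a$.
Th.~\ref{th:growth} says that a code grows slowly when it is multiplied by
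polynomials in a suitable coordinate $z$. The next statement shows that two
such coordinates must satisfy an equation of very low degree. MDS codes over
$K$ are defined as over $\GF{q}$.

\begin{Proposition}
  \label{prop:curve}
  Let $V \subseteq K^\Omega$ be an MDS code of dimension $\kappa$, let
  $\rho \defeq |\Omega| - \kappa$, and let $d \ge 16$ be an integer with
  $\kappa, \rho \ge 1200 d$. Let $x,y \in K^\Omega$, and assume for
  $z \in \{x,y\}$ that the entries of $z$ are distinct and that
  \begin{itemize}
    \item[(i)] $\dim (V P_a(z)) \le \kappa + d + 3(a-1)$ for $1 \le a \le d$;
    \item[(ii)] $V \subseteq P_e(z)$, where $e \le \kappa + (\rho + d)/2$.
  \end{itemize}
  Then there is an irreducible $\Pi \in K[X,Y]$, of degree at most two in each
  variable, such that $\Pi(x_i,y_i) = 0$ for all but at most $256 d$ indices
  $i \in \Omega$.
\end{Proposition}

\begin{proof}
  The proof is given in Sec.~\ref{sec:proof}.
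\end{proof}

\begin{Theorem}
  \label{th:main}
  Let $q$ be even and let $4 \le k \le q/2 - 2\sqrt{q}$. Every $[n,k]$ MDS
  code over $\GF{q}$ with
  \[
    n \ \ge\ q + 17 - \frac{\min\{k,\, q-2k\}}{1250}
  \]
  is a GRS code.
\end{Theorem}

\begin{proof}
  By Rem.~\ref{rem:mds}, $\sigma \defeq q+1-n \ge 0$. Put
  \[
    d \defeq \sigma + 16, \qquad
    \kappa \defeq k-2, \qquad
    \rho \defeq q - 2k + 4 - \sigma.
  \]
  The hypothesis reads $1250 d \le \min\{k,q-2k\}$. It follows that
  $\kappa,\rho \ge 1200 d$ and
  \begin{equation}
    \label{eq:params}
    t = \kappa + \sigma, \qquad
    e = \kappa + \frac{\rho + \sigma}{2}, \qquad
    e - t = \frac{\rho - \sigma}{2} \ge 2d.
  \end{equation}

  \emph{Step 1. Most of each plane projection lies on a curve.} Fix a
  $(k-3)$-subset $D$. By Th.~\ref{th:growth}, at least $q+4-2t \ge 2$ indices
  satisfy~\eqref{eq:growth}; take two of them, $s$ and $s'$. Let
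  $\Omega \defeq [n] \setminus (D \cup \{s,s'\})$, so that
  $|\Omega| = \kappa + \rho$. Rescaling the forms or changing coordinates does
  not affect the dimensions in~\eqref{eq:growth}. We may therefore assume
  that, on $E_D$,
  \[
    f_s = X_3, \qquad f_{s'} = X_2, \qquad
    f_i = X_1 + x_i X_2 + y_i X_3 \quad (i \in \Omega).
  \]
  Since this is an arc, the $x_i$ are distinct, the $y_i$ are distinct, and no
  three of the points $(x_i,y_i) \in \GF{q}^2$ are collinear.

  Let $V \subseteq K^\Omega$ be spanned by the vectors
  $(\sqrt{f_i(v)})_{i \in \Omega}$ with $f_s(v) = f_{s'}(v) = 0$. It arises
  from $\code$ by shortening, puncturing, applying a field automorphism, and
  extending scalars, so it is an MDS code of dimension $\kappa$. On $\Omega$,
  both $V^s$ and $V^{s'}$ contain $V$, while $P^s_a$ and $P^{s'}_a$ become
  $P_a(x)$ and $P_a(y)$. By Th.~\ref{th:growth} and~\eqref{eq:params}, all
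  hypotheses of Prop.~\ref{prop:curve} hold.

  Let $\Pi$ be the resulting polynomial and let
  $Z \defeq \{ i \in \Omega \mid \Pi(x_i,y_i) = 0 \}$. Then
  \begin{equation}
    \label{eq:many}
    |Z| \ \ge\ q + 2 - k - \sigma - 256 d
        \ \ge\ \frac{q}{2} + \Big( \frac12 - \frac{257}{1250} \Big)(q-2k) + 18
        \ \ge\ \frac{q}{2} + \sqrt{q} + 18.
  \end{equation}

  \emph{Step 2. The curve is a conic.} We may take $\Pi \in \GF{q}[X,Y]$.
  Otherwise $\Pi$ and its conjugate over $\GF{q}$ would be coprime and would
  have at most eight common zeros. The curve $\Pi = 0$ is absolutely
  irreducible, and its bidegree shows that its genus is at most one. By the
  Hasse--Weil bound it has at most $q + 1 + 2\sqrt{q}$ non-singular rational
  points.

  Suppose that $\Pi = g_2(X) Y^2 + g_1(X) Y + g_0(X)$ with $g_1 g_2 \ne 0$.
  For all but at most four $i \in Z$ we have $g_1(x_i) g_2(x_i) \ne 0$, and
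  then $\Pi(x_i,Y)$ has two simple roots in $\GF{q}$. Hence
  $2(|Z| - 4) \le q + 1 + 2\sqrt{q}$, contrary to~\eqref{eq:many}. So if $\Pi$
  has degree two in $Y$, it is a polynomial in $Y^2$. The same holds for $X$.
  It cannot have degree two in both variables, since it would be a square.

  If $\Pi$ has total degree greater than two, it follows that, up to a scalar
  and an exchange of the variables,
  \[
    \Pi = (X + \xi)(Y + \eta)^2 + \lambda,
    \qquad \xi,\eta,\lambda \in \GF{q}, \quad \lambda \ne 0.
  \]
  For $i \in Z$ put $z_i \defeq 1/(y_i + \eta)$. Then
  $(1, x_i + \xi, y_i + \eta)$ is proportional to $(z_i, \lambda z_i^3, 1)$,
  and three such vectors are dependent if their parameters $z_i$ sum to zero.
  The $z_i$ form a set of more than $q/2$ non-zero elements of $\GF{q}$, which
  meets its translate by any one of its members. This gives three distinct
  parameters with sum zero, hence three collinear points, a contradiction.

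  Thus $\Pi$ has total degree at most two. It is not linear, so it defines a
  non-singular conic. By Lemma~\ref{lem:known}(a) this is nearly what we need,
  and by Lemma~\ref{lem:known}(b) at most one point of the projection from $D$
  is off this conic. If there is one, we call its index \emph{exceptional}
  for $D$.

  \emph{Step 3. There are no exceptional indices.} Fix a $(k-4)$-subset $D'$.
  Each of the $q+3-t$ indices $i \notin D'$ gives at most one exceptional
  index for $D' \cup \{i\}$. There are more pairs than indices, so we can
  choose $i \ne j$ such that $j$ is not exceptional for $D' \cup \{i\}$ and
  $i$ is not exceptional for $D' \cup \{j\}$. Delete the exceptional indices
  of these two sets from the projection from $D'$. By
  Lemma~\ref{lem:known}(a), what remains lies on a twisted cubic. It has at
  least $q+1-t \ge q/2 + 4$ points, so by Lemma~\ref{lem:known}(b) the whole
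  projection from $D'$ lies on that cubic.

  As $D'$ was arbitrary, the projection from every $(k-3)$-subset lies on a
  conic. By Lemma~\ref{lem:known}(a), $\code$ is a GRS code.
\end{proof}

\begin{Corollary}
  \label{cor:rate}
  Let $0 < \varepsilon < 1/4$, and let $q$ be even and sufficiently large in
  terms of $\varepsilon$. Every $[n,k]$ MDS code over $\GF{q}$ with
  $n \ge (1 - \varepsilon/2000) \, q$, whose rate $k/n$ is at distance at
  least $\varepsilon$ from each of $0$, $1/2$, and $1$, is a GRS code.
\end{Corollary}

\begin{proof}
  By duality we may assume that
  $\varepsilon n \le k \le (1/2 - \varepsilon) n$. Since $n \le q+2$
  by~\cite{CH}, both $k$ and $q - 2k$ are at least $0.99 \, \varepsilon q$ for
  large $q$. Hence Th.~\ref{th:main} applies.
\end{proof}

For UDMs, the theorem describes the symbols that arrive next after any
reception that is $k$ symbols short.

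\begin{Corollary}
  Let $\matr{A}_0,\ldots,\matr{A}_{L-1}$ be $(L,N,q)$-UDMs, and let $k \le N$
  and $n = L$ satisfy the hypotheses of Th.~\ref{th:main}. Let
  $\upsilon_0,\ldots,\upsilon_{L-1}$ be non-negative integers with sum $N-k$,
  and let $E$ be the space of vectors annihilated by the first $\upsilon_\ell$
  rows of $\matr{A}_\ell$ for all $\ell \in [L]$. Then the next rows of the
  $L$ matrices, restricted to $E$, define a GRS code.
\end{Corollary}

\begin{proof}
  Universal decodability implies that $\dim E = k$ and that any $k$ of these
  rows are linearly independent on $E$.
\end{proof}

\section{Concluding Remarks}
\label{sec:concl}

In characteristic two the MDS bound is stable: away from the rates $0$, $1/2$,
and $1$, giving up a small constant fraction of the length produces no new
codes. Ex.~\ref{ex:elliptic} shows that this fraction cannot exceed
$1/2 + o(1)$. We have not optimized our constants, and we do not determine the
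true threshold. Our method also says nothing at rate $1/2$, where $t$ reaches
$q/2$, and it gives no linear gap when $k = o(q)$. Finally, the proof of
Th.~\ref{th:growth} depends on the characteristic being two. In particular, we
do not settle the cases of the MDS conjecture for odd $q$ that lie outside the
range of~\cite{Fan}.

\appendix

\section{Proof of Proposition~\ref{prop:curve}}
\label{sec:proof}

We use the MDS property in two forms. A non-zero word of $V$ has at least
$\rho + 1$ non-zero entries, and the words vanishing at $h$ given positions
form a space of dimension $\max\{0,\kappa - h\}$.

A polynomial has \emph{type $(a,b)$} if its degrees in $X$ and $Y$ are at most
$a$ and $b$. By B\'ezout's theorem on $\mathbb{P}^1 \times \mathbb{P}^1$,
coprime polynomials of types $(a,b)$ and $(\gamma,\delta)$ have at most
$a\delta + b\gamma$ common zeros. We identify $i \in \Omega$ with the point
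$(x_i,y_i)$.

\medskip
\emph{Step 1. A large subset imposes few conditions on polynomials.} Let
$V' \subseteq V$ consist of the words vanishing at $\kappa - 4d$ chosen
positions, so that $\dim V' = 4d$. For $z \in \{x,y\}$, restriction of
$V P_d(z)$ to those positions is surjective, and $V' P_d(z)$ lies in its
kernel. Hence~(i) gives $\dim (V' P_d(z)) \le 8d$. By
Lemma~\ref{lem:petridis} there is a non-zero $w \in V'$ with
\[
  \dim \big( w \, P_d(x) P_d(y) \big) \le \frac{(8d)^2}{4d} = 16 d.
\]
The support $\Omega_0$ of $w$ has more than $\rho$ elements, and:
\begin{itemize}
  \item[($*$)] every space of polynomials of type $(d,d)$ whose dimension
    exceeds $16d$ has a non-zero member that vanishes on $\Omega_0$.
\end{itemize}

\emph{Step 2. A curve of bounded degree contains many points.} By~($*$), some
non-zero polynomial of type $(d,15)$ vanishes on $\Omega_0$. Its irreducible
factors that do not involve $Y$ account for at most $d$ points, because the
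$x_i$ are distinct. The $Y$-degrees of its other factors sum to at most $15$.
So it has an irreducible factor $\Pi$, with degrees $\gamma \le d$ in $X$ and
$1 \le \delta \le 15$ in $Y$, whose number of zeros in $\Omega_0$ is at least
\begin{equation}
  \label{eq:share}
  \delta (\rho - d)/15 > 32 \, \delta d.
\end{equation}

Suppose that $\gamma \ge 16$, and put
$b \defeq \lfloor 16d/\gamma \rfloor \le d$. Since $\gamma(b+1) > 16d$, some
non-zero polynomial of type $(\gamma - 1,b)$ vanishes on $\Omega_0$, by~($*$).
It is not divisible by $\Pi$, so the two have at most
$(\gamma-1)\delta + b\gamma \le 17 \, \delta d$ common zeros. This
contradicts~\eqref{eq:share}. Hence $\gamma \le 15$.

\medskip
\emph{Step 3. The curve contains nearly all points.} Let $Z$ be the set of
zeros of $\Pi$ in $\Omega$, and let $m \defeq 16(\delta+1)d$. Then
$m \le 256 d < \min\{\kappa,\rho\}$, and $m < |Z|$ by~\eqref{eq:share}.
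Hypothesis~(i) with $a=1$ allows us to apply Lemma~\ref{lem:defect}. It
provides a subspace $V^* \subseteq V$ of codimension at most $m$ that is mapped
into $V$ by multiplication with $\Pi(x,y)$.

The image of this map vanishes on $Z$, so its dimension is at most
$\max\{0,\kappa - |Z|\}$. The kernel therefore has dimension at least
$\min\{\kappa,|Z|\} - m > 0$. Since the kernel vanishes on
$\Omega \setminus Z$, we get
\[
  \min\{\kappa,|Z|\} - m \ \le\ \kappa - |\Omega \setminus Z| \ =\ |Z| - \rho.
\]
As $\rho > m$, the minimum cannot be $|Z|$. So it is $\kappa$, and
$|\Omega \setminus Z| \le m \le 256 d$.

\medskip
\emph{Step 4. Both degrees are at most two.} Suppose that $\delta \ge 3$. By
Lemma~\ref{lem:defect}, the words $u$ with
$u P_{\delta-1}(y) \subseteq V$ form a space of dimension at least
$\kappa - 14d$. Choose a non-zero such $u$ that vanishes on a set $\Omega_1$
of $\kappa - 14d - 1$ positions. Put
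\[
  j \defeq \lfloor \rho/2 \rfloor + 15 d, \qquad
  a \defeq \lfloor j/(\delta - 1) \rfloor.
\]
By~(ii), the space $u P_a(x) P_{\delta-1}(y)$ consists of vectors of
$P_{e+a}(x)$ that vanish on $\Omega_1$. Its dimension is thus at most
\[
  e + a + 1 - |\Omega_1| \ \le\ a + 1 + j \ <\ \delta (a+1).
\]
Hence some non-zero polynomial of type $(a,\delta-1)$ vanishes on the support
of $u$, and so at more than $\rho - 256 d$ points of $Z$. It is not divisible
by $\Pi$. Therefore
\[
  \rho - 256 d \ <\ a \delta + (\delta - 1)\gamma
    \ \le\ \tfrac32 j + 210 \ \le\ \tfrac34 \rho + 37 d.
\]
This gives $\rho < 1172 d$, contrary to the hypothesis. So $\delta \le 2$.

This step used only~(i), (ii), the bounds $\gamma,\delta \le 15$, and the
conclusion of Step~3, all of which are symmetric in $x$ and $y$. Hence
$\gamma \le 2$ as well. \hfill$\square$

\section{Products of Subspaces}
\label{sec:products}

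Dimensions of products of codes behave much like sizes of sumsets;
see~\cite{MZ} for a use of this analogy to characterize Reed--Solomon codes.
The first lemma is a Pl\"unnecke inequality, and its proof is the argument of
Petridis~\cite{Petridis}. Linear versions of that argument were given by
Lecouvey~\cite{Lecouvey}.

\begin{Lemma}
  \label{lem:petridis}
  Let $V \ne 0$, $P$, and $P'$ be subspaces of $K^\Omega$. There is a non-zero
  $w \in V$ with
  \[
    \dim (w P P') \le \frac{\dim (VP) \, \dim (VP')}{\dim V}.
  \]
\end{Lemma}

\begin{proof}
  Choose a non-zero subspace $W \subseteq V$ for which
  $\lambda \defeq \dim (WP)/\dim W$ is minimal. We show by induction on
  $\dim G$ that $\dim (WPG) \le \lambda \dim (WG)$ for every subspace $G$. The
  case $G=0$ is clear.

  Write $G = G_0 \oplus Kg$, and let
  $W_0 \defeq \{ w \in W \mid wg \in W G_0 \}$. Then
  $\dim (WG) = \dim (WG_0) + \dim W - \dim W_0$. Multiplication by $g$ maps
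  $WP$ onto $WPG/WPG_0$, and its kernel contains $W_0 P$. By the minimality of
  $\lambda$,
  \begin{align*}
    \dim (WPG)
      &\le \dim (WPG_0) + \dim (WP) - \dim (W_0 P) \\
      &\le \lambda \big( \dim (WG_0) + \dim W - \dim W_0 \big)
       = \lambda \dim (WG).
  \end{align*}
  Now take $G = P'$ and any non-zero $w \in W$, and use
  $\lambda \le \dim (VP)/\dim V$.
\end{proof}

\begin{Lemma}
  \label{lem:defect}
  Let $V \subseteq K^\Omega$ and $x,y \in K^\Omega$ be such that $V + xV$ and
  $V + yV$ have dimension at most $\dim V + d$. Then
  $\{ u \in V \mid u P_a(x) P_b(y) \subseteq V \}$ has codimension at most
  $((a+1)(b+1) - 1) \, d$ in $V$.
\end{Lemma}

\begin{proof}
  List the monomials $x^i y^j$ with $i \le a$ and $j \le b$, starting with
  $1$, so that each later one is $z\mu$ for some $z \in \{x,y\}$ and some
  earlier monomial $\mu$. Suppose that the condition $\mu u \in V$ has already
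  been imposed. Then $z \mu u \in V$ is the vanishing of a linear map with
  values in $(V + zV)/V$, so it lowers the dimension by at most $d$.
\end{proof}

\end{document}
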